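\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title[Formality and cup products of configuration spaces]{Formality and cup products of the unordered configuration spaces of closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\Fn}{\mathcal{F}^n}
\newcommand{\Cn}{\mathcal{C}^n}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tint}{{\textstyle\int}}

\begin{document}

\begin{abstract}
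Let $M$ be a simply connected closed manifold of even dimension and let $n\geq 4$.
We prove that the space of $n$ unordered points in $M$ is formal if and only if $M$ has the rational cohomology of a sphere, of a projective plane, or of a product of two odd spheres.
We obtain the corresponding classification for all smooth projective varieties.
We also show that, for every $n\geq 3$, the rational cohomology ring of the configuration space is not determined by that of $M$.
\end{abstract}

\maketitle

\section*{Introduction}
We classify the simply connected closed manifolds of even dimension, and the smooth complex projective varieties, for which the space $\Cn(M)$ of $n\geq 4$ distinct unordered points is formal.

The rational Betti numbers of $\Cn(M)$ are well understood.
They were computed by B\"odigheimer, Cohen, and Taylor \cite{BCT89} in odd dimension.
For a closed oriented manifold of even dimension they depend only on the ring $H^*(M;\Q)$, by the work of F\'elix and Thomas \cite{FT00} and of Knudsen \cite{Knu17}.

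Much less is known about the multiplicative structure.
F\'elix and Tanr\'e \cite{FTa05} described the ring $H^*(\Cn(M);\Q)$ in terms of $H^*(M;\Q)$ when $M$ is odd dimensional or projective.
For the other manifolds they obtained only an associated graded ring, and they asked whether the ring itself can always be recovered \cite[Open Problem 2]{FTa05}.
The cohomology is explicit for spheres \cite{Sal04} and for $\PP^2(\C)$ \cite{FTa05}.
Pagaria \cite{Pag20} computed the ring for the two dimensional torus and proved that in this case $\Cn(M)$ is formal.
The ordered configuration spaces of the torus are not formal for $n\geq 3$, by Bezrukavnikov \cite{Bez94}, and F\'elix and Thomas \cite{FT04} showed that the Massey products of $M$ affect the cohomology of ordered configuration spaces.

Our results are the following.
\begin{itemize}
\item Let $M$ be closed, oriented, and of even dimension, and let $n\geq 4$. If $\Cn(M)$ is formal, then $M$ has the rational cohomology of a sphere, of a projective plane, or of a product of two odd spheres. The converse holds if $M$ is simply connected (Theorem \ref{thm:formality}).
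\item For $n\geq 4$, a smooth projective variety $X$ has formal $\Cn(X)$ exactly when it is $\PP^1$, an elliptic curve, $\PP^2$, or a fake projective plane (Corollary \ref{cor:projective}).
\item There are two simply connected closed $14$-manifolds with the same rational cohomology ring for which the rings $H^*(\Cn(-);\Q)$ differ for all $n\geq 3$ (Theorem \ref{thm:ring}). So the ring in the problem of F\'elix and Tanr\'e cannot be recovered from $H^*(M;\Q)$, nor from their associated graded ring.
\end{itemize}
We do not decide formality for $n=3$.
Apart from the torus, we also leave open the converse in the first statement for non simply connected manifolds with the cohomology of a product of two odd spheres.

The proofs use the invariant part of the Kri\v z model.
The main point is that every derivation of $H^*(M)$ gives a cohomology class involving only three points, and that this class is a Massey product when the derivation kills the orientation class.
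Formality then forces $H^*(M)$ to have very few derivations.

In Section \ref{sect:model} we compare the Kri\v z model with a free algebra.
The classes attached to derivations are constructed in Section \ref{sect:derivations} and used in Section \ref{sect:formality} to prove the classification.
Section \ref{sect:ring} contains the two manifolds of dimension $14$.

\section{The Kri\v z model and a free model}\label{sect:model}

Throughout, $M$ is a closed, connected, oriented, smooth manifold of even dimension $m\geq 2$ and Euler characteristic $\chi$.
We denote by $\Fn(M)\subset M^n$ the ordered configuration space, so that $\Cn(M)=\Fn(M)/\Sn$.
A dga is a differential graded commutative algebra, and all tensor products follow the Koszul sign rule.
We use real coefficients, since formality over $\R$ is equivalent to formality over $\Q$ \cite{Sul77,HS79}.

Set $H=H^*(M)$ and let $\tau\in H^m$ be the class with $\int\tau=1$.
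For a graded commutative algebra $R$, we also write $\int$ for the map $\mathrm{id}\otimes\int\colon R\otimes H\to R$.
The diagonal class $\Delta\in H\otimes H$ is graded symmetric, its image under multiplication is $\chi\tau$, and for all $x\in H$ we have
\begin{equation}\label{eq:diagonal}
\tint\Delta(1\otimes x)=x,\qquad (x\otimes 1)\Delta=(1\otimes x)\Delta,\qquad \Delta^2=\chi\,\tau\otimes\tau .
\end{equation}

Write $x_i$ for the class $x$ placed in the $i$-th factor of $H^{\otimes n}$.
The Kri\v z model $G$ \cite{CT78,Kri94,Tot96} is generated over $H^{\otimes n}$ by elements $\omega_{ij}=\omega_{ji}$ of degree $m-1$, for $i\neq j$, with relations
\[ (x_i-x_j)\omega_{ij}=0,\qquad \omega_{ij}\omega_{jk}+\omega_{jk}\omega_{ki}+\omega_{ki}\omega_{ij}=0 \]
and differential $\dd\omega_{ij}=\Delta_{ij}$.
We set $K=G^{\Sn}$.
The number of factors $\omega_{ij}$ defines a second grading, which we call the \emph{rank} and write as a lower index.
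The differential lowers the rank by one.

The same formulas define dgas $G_A$ and $K_A=G_A^{\Sn}$ for every Poincar\'e duality dga $A$ of dimension $m$, that is, a connected dga with a chain map $\int\colon A\to\R[-m]$ for which $(x,y)\mapsto\int xy$ is a perfect pairing \cite{LS08}.
The algebra $G_A$ has a basis of forests on $\{1,\dots,n\}$ whose components are labelled by elements of a basis of $A$.
We use the following known results.

\begin{thm}\label{thm:known}
\leavevmode
\begin{enumerate}
\item \textup{\cite[Theorems 1 and 2]{Tot96}} For the inclusion $j\colon\Fn(M)\to M^n$, the sheaf $R^ij_*\R$ vanishes unless $m-1$ divides $i$. The second page of the Leray spectral sequence of $j$, with its first possibly non-zero differential, is the dga $G$.
\item \textup{\cite[Theorem 1]{Idr19}}, see also \textup{\cite{CW23}}. If $M$ is simply connected and $A$ is a Poincar\'e duality model of $M$, then $G_A$ is a real model of $\Fn(M)$. The quasi-isomorphisms are $\Sn$-equivariant, so $K_A$ is a real model of $\Cn(M)$.
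\end{enumerate}
\end{thm}

\begin{definition}
Set $\nu=n-\chi/2$.
Let $L$ be the free graded commutative algebra on symbols $p(x)$ for $x\in H^+$ and $q(x)$ for $x\in H$, linear in $x$, of degrees $|x|$ and $|x|+m-1$ respectively.
Put $p(1)=\nu$.
Let $v,w\in L\otimes H$ be the elements, of degrees $m$ and $2m-1$, such that
\[ \tint vx=p(x),\qquad \tint wx=q(x)\qquad\text{for all }x\in H.\]
The differential of $L$ is defined by $\dd v=0$ and $\dd w=v^2$.
\end{definition}

This is Haefliger's model of a component of a space of maps from $M$ to $S^m$ \cite{Hae82,MR85}, and a dehomogenized form of the complexes in \cite{FT00,Knu17}.
The \emph{rank} of a monomial of $L$ is its number of factors $q$; we write $L_r$ for the part of rank $r$ and $P=L_0$.
We give \emph{weight} $1$ to the generators $p(x)$ and weight $2$ to the generators $q(x)$.
The monomials of weight at most $n$ span a subcomplex $L^{\leq n}$.

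\begin{lemma}\label{lemma:pi}
The formulas $\pi p(x)=\sum_i x_i$ for $x\in H^+$ and $\pi q(x)=\sum_{i\neq j}\omega_{ij}x_i$ for $x\in H$ define a morphism of dgas $\pi\colon L\to K$.
Its restriction to $L^{\leq n}$ is an isomorphism of complexes.
\end{lemma}

\begin{proof}
Give the index $0$ to the second factor of $G\otimes H$ and set $V=\sum_i\Delta_{i0}$.
Then $\pi v=V-\frac{\chi}{2}\tau_0$ and $\pi w=\sum_{i\neq j}\omega_{ij}\Delta_{i0}$.
By \eqref{eq:diagonal},
\[ \dd\pi w=\sum_{i\neq j}\Delta_{j0}\Delta_{i0}=V^2-\chi\sum_i\tau_i\tau_0=(\pi v)^2 ,\]
so $\pi$ commutes with the differentials.

By \cite[Theorem 1]{FTa05} and its proof, only forests whose components have at most two vertices contribute to $K$, and symmetrization identifies $K_r$ with the tensor product of graded symmetric powers $S^{n-2r}(H)\otimes S^r(H[1-m])$.
Hence a basis of $K$ is obtained as follows: for each monomial of $L^{\leq n}$, expand its image under $\pi$ and keep the summands with pairwise distinct indices.

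Call support of a labelled forest the complement of its isolated vertices with label $1$.
The size of the support is an $\Sn$-invariant grading of the vector space $G$.
For a monomial of weight $t$, the summands that we kept have support of size $t$, and the other ones are combinations of forests with smaller support.
Thus $\pi$ is unitriangular on $L^{\leq n}$.
\end{proof}

In general $K$ is not a model of $\Cn(M)$.
The next statement replaces it for an arbitrary $M$.
Its additive part is contained in \cite{FT00,FTa05,Knu17}.

\begin{thm}\label{thm:Phi}
There are a real model $B$ of $\Cn(M)$ and a morphism of dgas $\Phi\colon L\to B$ whose restriction to $L^{\leq n}$ is a quasi-isomorphism.
The ring $H^*(\Cn(M))$ has a multiplicative filtration $F_0\subset F_1\subset\cdots$ with $F_r/F_{r-1}=H_r(K)$, compatibly with products.
For a cocycle $z\in L_r$, the class $[\Phi z]$ lies in $F_r$ and has image $[\pi z]$ in $H_r(K)$.
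\end{thm}

\begin{proof}
Let $\mathcal A=j_*\Omega^*_{\Fn(M)}$ and let $\mathcal A_r$ be its canonical truncation in degrees at most $r(m-1)$.
This is a finite multiplicative filtration.
Apply the Thom--Whitney functor of derived global sections \cite{Nav87}, which is exact and preserves commutative products, and take $\Sn$-invariants.
We obtain a dga $B$ with a finite multiplicative filtration $B_0\subset B_1\subset\cdots$.
The sheaves $\mathcal A^i$ are fine, so $B$ is a model of $\Cn(M)$.
By Theorem \ref{thm:known}(1), the first page $\bigoplus_r H(B_r/B_{r-1})$ of the associated spectral sequence is the dga $K$.

We define $\Phi$ on a basis of the generators.
Let $\Phi p(x)\in B_0$ be a cocycle representing $\pi p(x)$; this defines $\Phi$ on $P$.
Let $y\in B_1$ represent $\pi q(x)\in H(B_1/B_0)$.
The cocycles $\dd y$ and $\Phi(\dd q(x))$ of $B_0$ both represent $\dd\pi q(x)$.
After adding an element of $B_0$ to $y$ they are equal, and we set $\Phi q(x)=y$.

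The morphism $\Phi$ sends $L_r$ to $B_r$ and induces $\pi$ on the first pages.
By Lemma \ref{lemma:pi} its restriction to $L^{\leq n}$ is a filtered quasi-isomorphism.
The spectral sequence of $L^{\leq n}$ degenerates after the first differential, because $L^{\leq n}$ is graded by rank.
The same therefore holds for $B$, and the remaining claims follow.
\end{proof}

\section{Derivations and cocycles}\label{sect:derivations}

Fix a homogeneous basis $e_0=1,e_1,\dots,e_s=\tau$ of $H$ and write $v=\sum v_i\otimes e_i$ and $w=\sum w_i\otimes e_i$.
Then $v_s=\nu$, and $v_0,\dots,v_{s-1},w_0,\dots,w_s$ are free generators of $L$.
We call a homogeneous class $x\in H$ \emph{interior} if $0<|x|<m$.
The \emph{linear part} of $z\in L_1$ is the unique element $q(b)$ such that $z-q(b)\in P^+L_1$.

\subsection{Definition of the cocycles}
All derivations are homogeneous.
A derivation $D$ of $H$ extends to the derivation $\mathrm{id}\otimes D$ of $L\otimes H$, which commutes with $\dd$ in the graded sense.
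We denote by $E$ the Euler derivation, $E(x)=|x|x$.

\begin{definition}
For a derivation $D$ of $H$ and homogeneous $x,y\in H$, set
\begin{align*}
z_D&=\tint\big(2(Dv)w-v\,Dw\big)\in L_1,\\
\beta_D(x,y)&=\tint\big(2D(x)y-(-1)^{|D||x|}xD(y)\big)\in\R .
\end{align*}
\end{definition}

For a truncated polynomial algebra and multiples of $E$, these are the Koszul cycles considered by Gorsky, Oblomkov, and Rasmussen \cite{GOR13}.

\begin{lemma}\label{lemma:zD}
The element $z_D$ is a cocycle of degree $2m-1+|D|$ and of weight at most $3$.
We have
\begin{equation}\label{eq:zD}
z_D=\sum_{i,j}\pm\beta_D(e_i,e_j)\,v_iw_j ,
\end{equation}
with signs that depend only on the degrees.
The linear part of $z_D$ is $c\,\nu\, q(D\tau)$ for some $c\in\{\pm2,\pm3\}$.
\end{lemma}

\begin{proof}
Since $v$ is even, $D(v^2)=2(Dv)v$.
So both $2(Dv)w$ and $v\,Dw$ have differential $(-1)^{|D|}2(Dv)v^2$, and $z_D$ is a cocycle.
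Formula \eqref{eq:zD} is the expansion of the definition.
The linear part consists of the terms with $i=s$.
We have $\beta_D(\tau,1)=2\int D\tau$.
For $y\in H^+$ the relation $\tau y=0$ gives $\tau D(y)=-D(\tau)y$, and hence $\beta_D(\tau,y)=3\int D(\tau)y$.
\end{proof}

We will use two special cases.
For a homogeneous class $a\in H$, the map $aE$ is a derivation and
\begin{equation}\label{eq:beta_aE}
\beta_{aE}(x,y)=(2|x|-|y|)\tint axy .
\end{equation}
If $|D|=0$ and $D\tau=0$, then $\int D(xy)=0$ for all $x,y$, and so
\begin{equation}\label{eq:beta_0}
\beta_D(x,y)=3\tint D(x)y .
\end{equation}

\begin{lemma}\label{lemma:boundaries}
No monomial $v_iw_j$ with $e_i$ interior occurs in an element of $\dd L_2$.
\end{lemma}

\begin{proof}
The equation $\dd w=v^2$ gives $\dd w_j\in(P^+)^2$ for $j<s$ and $\dd w_s\in 2\nu v_0+(P^+)^2$.
Therefore $\dd L_2\subset v_0L_1+(P^+)^2L_1$.
\end{proof}

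\begin{example}
Let $M=S^2\times S^2$, with generators $x,y$ of degree two, and let $Dx=x$ and $Dy=-y$.
Then $z_D=\pm3\big(p(x)q(y)-p(y)q(x)\big)$.
Since $\dd q(x)=2p(\tau)p(x)$ and $\dd q(y)=2p(\tau)p(y)$, this cocycle represents a multiple of the Massey product $\langle p(x),p(\tau),p(y)\rangle$.
\end{example}

\subsection{Linear parts of cocycles}
In this subsection we assume $\dim H\geq 3$.
Then
\begin{equation}\label{eq:dq}
\dd q(b)\neq 0\qquad\text{for all homogeneous } b\neq 0.
\end{equation}
Indeed $\dd q(b)=\int v^2b$ equals $p(\tau)^2$ for $b=\tau$, contains the term $2p(\tau)p(b)$ for $b$ interior, and contains a non-zero quadratic form in $v_1,\dots,v_{s-1}$ for $b=1$.

The next lemma says that the cocycles $z_D$ realize the linear parts of all cocycles, of any weight.
It is the reason why the bound on $n$ in Theorem \ref{thm:formality} does not depend on $M$.

\begin{lemma}\label{lemma:linear}
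Let $z\in L_1$ be a homogeneous cocycle with linear part $q(b)\neq 0$.
Then $\nu\neq 0$ and $b=D\tau$ for some derivation $D$ of $H$.
\end{lemma}

\begin{proof}
If $\nu=0$, the differential preserves the weight.
The weight two component $q(b)$ of $z$ is then a cocycle, contrary to \eqref{eq:dq}.
So $\nu\neq 0$.
If $|b|=m$, a multiple of $E$ works.
Assume now that $|b|<m$.

Write $z=\int w\xi$, where $\xi\in P\otimes H$ has degree $|b|$ and $\xi\equiv 1\otimes b$ modulo $P^+\otimes H$.
The equation $\dd z=0$ reads $\int v^2\xi=0$.
Regard $v_s$ as a further variable.
As $\nu\neq 0$, there is a homogeneous polynomial $\xi(v)$ in $v_0,\dots,v_s$, with coefficients in $H$, that specializes to $\xi$ at $v_s=\nu$.
The polynomial $\int v^2\xi(v)$ is homogeneous and vanishes at $v_s=\nu$, so it is zero.
Consequently, for every graded commutative algebra $R$,
\begin{equation}\label{eq:identity}
\tint \eta^2\xi(\eta)=0\qquad\text{for all even }\eta\in R\otimes H .
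\end{equation}

Take $R=H$ and set $\bar\xi=\xi(\nu\Delta)$.
This is the image of $\xi$ under the substitution $p(x)\mapsto\nu x$.
So it has degree $|b|$ and is congruent to $1\otimes b$ modulo $H^+\otimes H$.
Define
\[ D(x)=\tint\bar\xi\,(1\otimes x).\]
The map $D\colon H\to H$ has negative degree $|b|-m$, so $D(1)=0$.
Moreover
\begin{equation}\label{eq:Da}
D(x)=\tint bx\qquad\text{for }|x|=m-|b| .
\end{equation}

Let $x,y\in H$ be homogeneous and put $u=1\otimes x-x\otimes 1$ and $u'=1\otimes y-y\otimes 1$.
Adjoin to $H$ two variables $t,t'$ of square zero, with the parities of $x$ and $y$.
By \eqref{eq:diagonal}, the element $\eta=\nu\Delta+tu+t'u'$ satisfies
\[ \eta^2=\nu^2\chi\,\tau\otimes\tau+2\,tu\,t'u' .\]
The coefficient of $tt'$ in \eqref{eq:identity} shows that $\int\bar\xi uu'$ is a multiple of $\chi\tau$, that is,
\begin{equation}\label{eq:leibniz}
D(xy)-D(x)y-(-1)^{|D||x|}xD(y)\in\R\,\chi\tau .
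\end{equation}
In particular the left hand side vanishes whenever its degree is less than $m$.

Next take $\eta=\nu\Delta+t(1\otimes 1)$, with $t$ even and $t^2=0$.
The coefficient of $t$ in \eqref{eq:identity} shows that $\int\bar\xi\Delta$ is a multiple of $\tau$.
Its degree is $|b|<m$, so it is zero.
Write $\Delta=\sum\Delta'\otimes\Delta''$.
From \eqref{eq:leibniz} and the symmetry of $\Delta$ we get
\[ \chi D(\tau)=\sum D(\Delta'\Delta'')=2\sum(-1)^{|D||\Delta'|}\Delta'D(\Delta'')=2\tint\bar\xi\Delta=0 .\]

We claim that $\chi=0$.
Otherwise $D\tau=0$, and $D$ induces a derivation of $H/(\tau)$.
By \eqref{eq:Da} there is a homogeneous $a\in H^+$ with $Da=1$.
In characteristic zero a derivation cannot send an even nilpotent element to $1$, so $a$ is odd.
By \eqref{eq:leibniz} we have $x=D(ax)+aD(x)$ for $|x|<m$, and $\tau\in aH$ by Poincar\'e duality.
So multiplication by $a$ is an exact differential of odd degree on $H$.
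This gives $\chi=0$, a contradiction.

Thus \eqref{eq:leibniz} says that $D$ is a derivation.
For $|x|=m-|b|$ we have $\int D(\tau)x=-\int\tau D(x)=-\int bx$ by \eqref{eq:Da}.
Hence $-D$ sends $\tau$ to $b$.
\end{proof}

\section{Formality}\label{sect:formality}

We say that $M$ has the rational cohomology of a projective plane if $\dim H=3$.
In this case $H=\R[x]/(x^3)$ with $|x|=m/2$ even.

\begin{thm}\label{thm:formality}
Let $M$ be a closed, connected, oriented, smooth manifold of positive even dimension and let $n\geq 4$.
If $\Cn(M)$ is formal, then $M$ has the rational cohomology ring of
\begin{enumerate}
\item a sphere, or
\item a projective plane, or
\item a product of two odd dimensional spheres.
\end{enumerate}
Conversely, $\Cn(M)$ is formal in cases \textup{(1)} and \textup{(2)}, and it is formal in case \textup{(3)} if $M$ is simply connected.
\end{thm}

\subsection{The formal cases}

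\begin{lemma}\label{lemma:small}
If $\dim H\leq 3$ and $n\geq 4$, then $\Cn(M)$ is formal.
\end{lemma}

\begin{proof}
Here $\chi\leq 3$, so $\nu\neq 0$.
By Lemma \ref{lemma:zD} we may replace the generator $q(\tau)$ of $L$ by the cocycle $z_E$.
Put $c=p(\tau)$.

If $\dim H=2$, the other generators are $c$ and $q(1)$, with $\dd q(1)=2\nu c$.
If $\dim H=3$, orient $M$ so that $\tau=x^2$ for some $x$, and put $t=p(x)$.
The other generators are then $c,t,q(1),q(x)$, with $\dd q(1)=t^2+2\nu c$ and $\dd q(x)=2ct$.

In both cases $L$ is the tensor product of $\Lambda(z_E)$ and the Koszul complex of a regular sequence, so it is formal.
Its cohomology is spanned by $1,z_E$ in the first case and by $1,t,c,z_E,tz_E,cz_E$ in the second.
These cocycles lie in $L^{\leq 4}$, so $H(L^{\leq n})\to H(L)$ is surjective.
By Theorem \ref{thm:Phi}, $\Phi$ is a quasi-isomorphism.
\end{proof}

The following argument is the one used by Pagaria for the torus \cite{Pag20}.

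\begin{lemma}\label{lemma:odd}
If $H=\Lambda(x,y)$ with $x,y$ of odd degree, then $K$ is formal.
\end{lemma}

\begin{proof}
We have $\Delta_{ij}=\pm(x_i-x_j)(y_i-y_j)$.
So $G$ is the tensor product of $\Lambda(\pi p(x),\pi p(y))$ and of the $\Sn$-stable sub-dga generated by the elements $x_i-x_j$, $y_i-y_j$, and $\omega_{ij}$.
Hence $K\cong\Lambda(\pi p(x),\pi p(y))\otimes K'$, where $K'=K/(\pi p(x),\pi p(y))$.
It suffices to show that $K'$ is formal.

The dga $K'$ is a quotient of $L'=L/(p(x),p(y))$.
Put $c=p(\tau)$.
In $L'$ we have
\[ \dd q(1)=2nc,\qquad \dd q(x)=\dd q(y)=0,\qquad \dd q(\tau)=c^2 .\]
Therefore $H(L')$ is generated by $q(x)$, $q(y)$, and the odd cocycle $z=2n\,q(\tau)-c\,q(1)$.
The map $H(L)\to H(K)\to H(K')$ is surjective by Lemma \ref{lemma:pi}, and it factors through $H(L')$.
So the subalgebra $S\subset K'$ generated by the images of these three cocycles surjects onto $H(K')$.

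Grade $G$ by giving degree $1$ to $x_i,y_i$ and degree $-1$ to $\omega_{ij}$.
The differential has degree $3$ for this grading.
The generators $q(1),q(x),q(y),q(\tau),c$ of $K'$ have degrees $-1,0,0,1,2$.
Since $q(1)^2=0$, the algebra $K'$ lives in degrees at least $-1$, and its boundaries in degrees at least $2$.
Since $z^2=0$, the algebra $S$ lives in degrees $0$ and $1$.
Hence $(S,0)\to K'$ is a quasi-isomorphism.
\end{proof}

\subsection{An obstruction to formality}
In this subsection we assume $n\geq 4$ and $\dim H\geq 3$.
Let $k\leq m/2$ be the least positive degree in which $H$ is non-zero.
Let $\delta$ be the least degree in which $H_1(K)$ is non-zero, and set $l=2m-1-\delta$.

\begin{lemma}\label{lemma:delta}
We have $m\leq\delta\leq 2m-1$.
For $r\geq 2$, the space $H_r(K)$ vanishes in degrees at most $2m-1$.
\end{lemma}

\begin{proof}
We work in $L^{\leq n}\cong K$.
In degrees less than $m$ the space $L_1$ is spanned by $q(1)$, which is not a cocycle by \eqref{eq:dq}.
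By \eqref{eq:beta_aE}, the form $\beta_E$ is non-zero on $H^{m-k}\times H^k$.
So $z_E$ is not a boundary by Lemma \ref{lemma:boundaries}, and $\delta\leq 2m-1$.

Since $q(1)^2=0$, the only elements of rank at least two and degree at most $2m-1$ are the products $q(1)q(x)$ with $x\in H^1$.
For $x\neq 0$ they are not cocycles, again by \eqref{eq:dq}.
\end{proof}

\begin{lemma}\label{lemma:decomposable}
Suppose that $\Cn(M)$ is formal and let $z\in P^+L_1$ be a homogeneous cocycle.
If $|z|<\delta+k$, then $[\pi z]=0$.
If $|z|=\delta+k$, then $[\pi z]$ is a sum of products $[\pi p(a)]\,\zeta$, with $a\in H^k$ and $\zeta\in H_1(K)$ of degree $\delta$.
\end{lemma}

\begin{proof}
The dga $L$ is a Sullivan algebra and $B$ is formal.
By the lifting property \cite[Section 12]{FHT01} there is a morphism of dgas $\varphi\colon L\to(H^*(\Cn(M)),0)$ that induces the same map in cohomology as $\Phi$.
Since $z\in L^+L^+$, the class $[\Phi z]=\varphi(z)$ is a sum of products of two homogeneous classes of positive degree.

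Assume $|z|\leq\delta+k$.
The algebra $K$ vanishes in positive degrees less than $k$, so each factor has degree between $k$ and $\delta$.
By Theorem \ref{thm:Phi} and Lemma \ref{lemma:delta}, the classes of degree less than $\delta$ lie in $F_0$ and those of degree $\delta$ lie in $F_1$.
If one factor of a product has degree $\delta$, then $|z|=\delta+k$ and the other factor has degree $k<\delta$.
The statement follows by passing to $F_1/F_0=H_1(K)$.
\end{proof}

\begin{lemma}\label{lemma:obstruction}
Suppose that $\Cn(M)$ is formal.
Then there is a derivation $\partial$ of degree $-l$ with $\partial\tau\neq 0$.
Moreover, let $D$ be a derivation with $D\tau=0$ and let $x$ be an interior class.
Then $\beta_D(x,-)=0$ in each of the following cases:
\begin{itemize}
\item[(a)] $|D|<k-l$;
\item[(b)] $|D|=k-l$ and $|x|\neq m-k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $z\in L_1$ be a cocycle of degree $\delta$.
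If its linear part is zero, then $[\pi z]=0$ by Lemma \ref{lemma:decomposable}.
Otherwise, by Lemmas \ref{lemma:linear} and \ref{lemma:zD}, it has the same linear part as $z_\partial$ for a derivation $\partial$ of degree $-l$ with $\partial\tau\neq 0$.
Then $[\pi z]=[\pi z_\partial]$, again by Lemma \ref{lemma:decomposable}.
So in degree $\delta$ the space $H_1(K)$ is spanned by such classes $[\pi z_\partial]$.
As it is non-zero, the first claim follows.

If $D\tau=0$, then $z_D\in P^+L_1$ by Lemma \ref{lemma:zD}, and $|z_D|=\delta+l+|D|$.
In case (a) the element $\pi z_D$ is a boundary by Lemma \ref{lemma:decomposable}.
In case (b) there are classes $a_\alpha\in H^k$ and derivations $\partial_\alpha$ such that the image under $\pi$ of
\[ z_D-\sum_\alpha p(a_\alpha)\,z_{\partial_\alpha} \]
is a boundary.
These elements have weight at most $4\leq n$, so they are boundaries in $L$ by Lemma \ref{lemma:pi}.
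Each $p(a_\alpha)$ is a linear combination of the generators $v_i$ with $|e_i|=m-k$.
We conclude by \eqref{eq:zD} and Lemma \ref{lemma:boundaries}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formality}]
The converse follows from Lemma \ref{lemma:small} in cases (1) and (2).
In case (3) the algebra $H$ is free, hence it is a model of $M$, and we apply Theorem \ref{thm:known}(2) and Lemma \ref{lemma:odd}.

Assume now that $\Cn(M)$ is formal and $\dim H\geq 3$.
By Lemma \ref{lemma:delta} we have $0\leq l<m$.

\emph{Case $l=0$.}
Let $a\in H^k$, and suppose that $\int axy\neq 0$ for some interior classes $x,y$.
Then $|x|$ and $|y|$ are less than $m-k$.
The derivation $aE$ has degree $k$ and kills $\tau$.
By Lemma \ref{lemma:obstruction}(b) and \eqref{eq:beta_aE} we get both $2|x|=|y|$ and $2|y|=|x|$, which is absurd.
Hence, if three interior classes have a product with non-zero integral, none of them has degree $k$.
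None has degree $m-k$ either, by minimality of $k$.

If $k<m/2$, let $D$ be the identity on $H^k$, minus the identity on $H^{m-k}$, and zero in the other degrees.
It is a derivation, by the previous paragraph and Poincar\'e duality.
If $k=m/2$ and $\dim H^k\geq 2$, let $D$ be a non-zero infinitesimal isometry of the intersection form on $H^k$, extended by zero.
This is a derivation too.
In both cases $|D|=0<k$, $D\tau=0$, and $Dx\neq 0$ for some interior class $x$.
By \eqref{eq:beta_0} this contradicts Lemma \ref{lemma:obstruction}(a).
So $k=m/2$ and $\dim H^k=1$, which is case (2).

\emph{Case $l>0$.}
Let $\partial$ be the derivation given by Lemma \ref{lemma:obstruction}.
We have $\tau\,\partial(y)=-\partial(\tau)y$ for $y\in H^l$, so there is $u\in H^l$ with $\partial u=1$.
As $u$ is nilpotent, $l$ is odd.
Then $\partial^2$ is a derivation that kills $u$.
The derivation $\partial-u\partial^2=\partial\circ u\circ\partial$ sends $u$ to $1$ and has square zero, so we may assume $\partial^2=0$.
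Therefore
\[ H=\Lambda(u)\otimes H',\qquad H'=\ker\partial ,\]
and $H'$ is a Poincar\'e duality algebra of odd dimension $m-l$ for the form $\int u(-)$, with top class $\partial\tau$.
If $\dim H'=2$ we are in case (3).
Suppose instead that $H'$ contains a class $x\neq0$ with $0<|x|<m-l$.
In particular $k<m-l$.

If there is a non-zero $a\in H'$ of degree $k$, take $D=a\partial$.
It has degree $k-l$ and $D\tau=a\,\partial\tau=0$.
Choose a homogeneous $y\in H'$ with $\int uay\neq 0$.
Then
\[ \beta_D(u,uy)=\tint(2\,auy\pm uay)=(\pm2\pm1)\tint uay\neq 0 .\]
Since $u$ is interior and $|u|=l<m-k$, this contradicts Lemma \ref{lemma:obstruction}(b).

Otherwise $H^k=\R u$ and $k=l$.
Take $D=m\,u\partial-E$.
It has degree $0=k-l$, and it kills $\tau=u\,\partial\tau$.
We have $Dx=-|x|x\neq 0$ and $|x|<m-k$.
By \eqref{eq:beta_0} this contradicts Lemma \ref{lemma:obstruction}(b) as well.
\end{proof}

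\begin{cor}\label{cor:projective}
Let $X$ be a connected smooth complex projective variety of positive dimension and let $n\geq 4$.
Then $\Cn(X)$ is formal if and only if $X$ is $\PP^1$, an elliptic curve, $\PP^2$, or a fake projective plane.
In particular $\Cn(\PP^r(\C))$ is not formal for $r\geq 3$.
\end{cor}

\begin{proof}
All the even Betti numbers of $X$ up to the top degree are non-zero.
So $X$ is a curve of genus zero or one in cases (1) and (3), and it is a surface with the Betti numbers of $\PP^2$ in case (2).
Formality holds by Theorem \ref{thm:formality} in cases (1) and (2), and by \cite{Pag20} for elliptic curves.
\end{proof}

\begin{remark}
Some lower bound on $n$ is necessary.
For $n=2$ the differential $K_1\to K_0$ is injective, so $K$ is quasi-isomorphic to $H_0(K)$.
Thus $\mathcal C^2(M)$ is formal for every simply connected formal $M$.
\end{remark}

\section{The cohomology ring}\label{sect:ring}

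By Theorem \ref{thm:Phi}, the ring $H^*(\Cn(M))$ has an associated graded ring $H(K)$ that depends only on $H$.
In this section we show that the ring itself detects Massey products of $M$.
Consider the formal manifold
\[ M_0=(S^2\times S^{12})\,\#\,(S^3\times S^{11})\,\#\,(S^4\times S^{10})\,\#\,(S^6\times S^8).\]

\begin{thm}\label{thm:ring}
There is a simply connected closed smooth manifold $M_1$ with the same rational cohomology ring as $M_0$ such that, for every $n\geq 3$, the graded rings $H^*(\Cn(M_0);\Q)$ and $H^*(\Cn(M_1);\Q)$ are not isomorphic.
\end{thm}

Let $N$ be the dga with basis $1,x,a,b,h,xa,bh$, where
\[ |x|=2,\qquad |a|=3,\qquad |b|=|h|=4 .\]
The only non-zero products of basis elements of positive degree are $x\cdot a$ and $b\cdot h$, up to order, and the only non-zero differential is $\dd h=xa$.
Let $A=N\oplus N^\vee$ be the square zero extension of $N$ by its dual module, shifted so that the dual basis has degrees $|e^\vee|=14-|e|$.
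This is a simply connected Poincar\'e duality dga of dimension $14$, defined over $\Q$, with top class $\tau=1^\vee$.

The algebra $H(N)$ has basis $1,x,a,b,bh$ and trivial products.
Hence $H(A)$ is the cohomology ring $H$ of $M_0$.
Since $14$ is not divisible by $4$, the theorem of Sullivan and Barge \cite{Sul77,Bar76} gives a simply connected closed smooth manifold $M_1$ with rational model $A$.

We need two properties of $A$, both immediate from the definition.
\begin{itemize}
\item[(i)] The image of $\dd$ is spanned by $xa$ and $h^\vee$. The ideal $xA$ is spanned by $x,xa,a^\vee,\tau$.
\item[(ii)] For $e\in N^\vee$, the element $(e\otimes 1)\Delta$ lies in $N^\vee\otimes N^\vee$. For $e\in N$, it is the sum of $\sum_f\pm ef\otimes f^\vee$ and of its image under the flip, where $f$ runs over the basis of $N$.
\end{itemize}

Put $t=\sum_i x_i\in K_A$.
By (ii) we have $a_j\Delta_{jk}=\pm(a_j\tau_k+a_k\tau_j)\pm\dd(h_jx^\vee_k+h_kx^\vee_j)$.
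So for a suitable sign $\kappa$ the element
\[ \zeta_{jk}=a_j\omega_{jk}+\kappa\,(h_jx^\vee_k+h_kx^\vee_j) \]
satisfies $\dd\zeta_{jk}=\pm(a_j\tau_k+a_k\tau_j)$.
Define
\[ z=\sum_{i,j,k}a_i\,\zeta_{jk}\in K_A ,\]
where the indices are pairwise distinct.
This is a cocycle because $a_ia_j=-a_ja_i$.

\begin{lemma}\label{lemma:nonzero}
For $n\geq 3$ and any $f\in A^{\otimes n}$, the element $t^{n-2}(z+f)$ is not a boundary in $G_A$.
\end{lemma}

\begin{proof}
Consider the basis elements
\begin{align*}
\mu&=a_1\,h_2\,\omega_{23}\,x_4\cdots x_n,\\
\mu_1&=a_1\,(xa)_2\,\omega_{23}\,x_4\cdots x_n,\\
\mu_0&=a_1\,(bh)_2\,b^\vee_3\,x_4\cdots x_n .
\end{align*}
The differential of a labelled forest is a sum of terms of two kinds.
In the first kind we apply $\dd$ to one label.
In the second kind we remove an edge from a component with label $e$, and we label the two new components by a term of $(e\otimes 1)\Delta$.

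By (i), $\mu_0$ is never a term of the first kind, and $\mu_1$ is such a term only in $\dd\mu$.
By (ii), one of the two new labels in a term of the second kind lies in $N^\vee$.
So $\mu_1$ is never of the second kind.
If $\mu_0$ is, then the new labels are $b^\vee$ and $eb$.
This forces $e=h$, and the forest is $\mu$.
Thus $\mu_0$ and $\mu_1$ both occur in $\dd\mu$, and in the differential of no other basis element.
Consequently a boundary that contains $\mu_1$ also contains $\mu_0$.

Since $x^2=0$, the element $t^{n-2}$ is $(n-2)!$ times the sum of all products of $n-2$ distinct $x_i$.
The coefficient of $\mu_1$ in $t^{n-2}(z+f)$ is therefore $4(n-2)!$: one factor $2$ comes from $\zeta_{23}=\zeta_{32}$, and the other from the choice between $x_2$ and $x_3$.
On the other hand, each product of $n-2$ distinct $x_i$ involves one of $x_1,x_2,x_3$, and by (i) none of $a,bh,b^\vee$ occurs in $xA$.
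So the coefficient of $\mu_0$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
It suffices to distinguish the real cohomology rings.
By Theorem \ref{thm:known}(2) they are $H(K)$ and $H(K_A)$.
In both rings the part of degree two is spanned by $t$.
So the dimension of the kernel of multiplication by $t^{n-2}$ is an invariant of the graded ring, and we show that it is smaller for $H(K_A)$.

Filter $K_A$ by rank, and let $F_0\subset F_1\subset\cdots$ be the induced filtration of $H(K_A)$.
The first page of the spectral sequence is $K$.
By Theorem \ref{thm:Phi} applied to $M_1$, the spaces $H(K_A)$ and $H(K)$ have the same dimension.
Hence $\operatorname{gr}H(K_A)=H(K)$ as rings, and
\begin{equation}\label{eq:kernels}
\operatorname{gr}\ker\big(t^{n-2}\text{ on }H(K_A)\big)\subseteq\ker\big(t^{n-2}\text{ on }H(K)\big).
\end{equation}

The image of $[z]$ in $F_1/F_0=H_1(K)$ is represented by $\bar z=\sum a_ia_j\omega_{jk}$.
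In $H$ we have $xa=x^2=0$, so each summand of $\bar z$ is killed by any product of $n-2$ of the $x_i$.
Thus $[\bar z]$ lies in the right hand side of \eqref{eq:kernels}.
Its lifts to $F_1$ are the classes $[z+f]$, with $f$ a cocycle of rank zero.
None of them is killed by $t^{n-2}$, by Lemma \ref{lemma:nonzero}.
The inclusion \eqref{eq:kernels} is therefore strict.
\end{proof}

\begin{thebibliography}{GOR13}

\bibitem[Bar76]{Bar76}
Jean Barge, \emph{Structures diff\'erentiables sur les types d'homotopie rationnelle simplement connexes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{9} (1976), 469--501.

\bibitem[BCT89]{BCT89}
Carl-Friedrich B\"odigheimer, Fred Cohen, and Larry Taylor, \emph{On the homology of configuration spaces}, Topology \textbf{28} (1989), 111--123.

\bibitem[Bez94]{Bez94}
Roman Bezrukavnikov, \emph{Koszul DG-algebras arising from configuration spaces}, Geom. Funct. Anal. \textbf{4} (1994), 119--135.

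\bibitem[CT78]{CT78}
Fred Cohen and Larry Taylor, \emph{Computations of Gelfand--Fuks cohomology, the cohomology of function spaces, and the cohomology of configuration spaces}, Geometric applications of homotopy theory I, Lecture Notes in Math., vol. 657, Springer, 1978, pp.~106--143.

\bibitem[CW23]{CW23}
Ricardo Campos and Thomas Willwacher, \emph{A model for configuration spaces of points}, Algebr. Geom. Topol. \textbf{23} (2023), 2029--2106.

\bibitem[FHT01]{FHT01}
Yves F\'elix, Stephen Halperin, and Jean-Claude Thomas, \emph{Rational homotopy theory}, Graduate Texts in Mathematics, vol. 205, Springer, 2001.

\bibitem[FT00]{FT00}
Yves F\'elix and Jean-Claude Thomas, \emph{Rational Betti numbers of configuration spaces}, Topology Appl. \textbf{102} (2000), 139--149.

\bibitem[FT04]{FT04}
Yves F\'elix and Jean-Claude Thomas, \emph{Configuration spaces and Massey products}, Int. Math. Res. Not. (2004), no.~33, 1685--1702.

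\bibitem[FTa05]{FTa05}
Yves F\'elix and Daniel Tanr\'e, \emph{The cohomology algebra of unordered configuration spaces}, J. London Math. Soc. (2) \textbf{72} (2005), 525--544. Numbering as in arXiv:math/0311323.

\bibitem[GOR13]{GOR13}
Eugene Gorsky, Alexei Oblomkov, and Jacob Rasmussen, \emph{On stable Khovanov homology of torus knots}, Exp. Math. \textbf{22} (2013), 265--281.

\bibitem[Hae82]{Hae82}
Andr\'e Haefliger, \emph{Rational homotopy of the space of sections of a nilpotent bundle}, Trans. Amer. Math. Soc. \textbf{273} (1982), 609--620.

\bibitem[HS79]{HS79}
Stephen Halperin and James Stasheff, \emph{Obstructions to homotopy equivalences}, Adv. Math. \textbf{32} (1979), 233--279.

\bibitem[Idr19]{Idr19}
Najib Idrissi, \emph{The Lambrechts--Stanley model of configuration spaces}, Invent. Math. \textbf{216} (2019), 1--68.

\bibitem[Knu17]{Knu17}
Ben Knudsen, \emph{Betti numbers and stability for configuration spaces via factorization homology}, Algebr. Geom. Topol. \textbf{17} (2017), 3137--3187.

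\bibitem[Kri94]{Kri94}
Igor Kri\v{z}, \emph{On the rational homotopy type of configuration spaces}, Ann. of Math. (2) \textbf{139} (1994), 227--237.

\bibitem[LS08]{LS08}
Pascal Lambrechts and Don Stanley, \emph{A remarkable DGmodule model for configuration spaces}, Algebr. Geom. Topol. \textbf{8} (2008), 1191--1222.

\bibitem[MR85]{MR85}
Jesper M. M{\o}ller and Martin Raussen, \emph{Rational homotopy of spaces of maps into spheres and complex projective spaces}, Trans. Amer. Math. Soc. \textbf{292} (1985), 721--732.

\bibitem[Nav87]{Nav87}
Vicente Navarro Aznar, \emph{Sur la th\'eorie de Hodge--Deligne}, Invent. Math. \textbf{90} (1987), 11--76.

\bibitem[Pag20]{Pag20}
Roberto Pagaria, \emph{The cohomology rings of the unordered configuration spaces of the torus}, Algebr. Geom. Topol. \textbf{20} (2020), 2995--3012.

\bibitem[Sal04]{Sal04}
Paolo Salvatore, \emph{Configuration spaces on the sphere and higher loop spaces}, Math. Z. \textbf{248} (2004), 527--540.

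\bibitem[Sul77]{Sul77}
Dennis Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{47} (1977), 269--331.

\bibitem[Tot96]{Tot96}
Burt Totaro, \emph{Configuration spaces of algebraic varieties}, Topology \textbf{35} (1996), 1057--1067.

\end{thebibliography}

\end{document}
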